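# A short proof of the Brattka–Rauzy classification of effective bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brattka and Rauzy classified the implications between notions of effective base, and of effective second countability, for represented spaces. We give a short, self-contained proof. All notions of base are separated on a two-point set, and the two harder separations for spaces are replaced by a quantifier count and a two-case diagonalization. The same count proves the non-implication they left as a conjecture: a semi-effectively second countable space need not be Nogina second countable.

## 1. Previous results and what is new

The classification is Theorem A of Brattka and Rauzy [BR], stated in their Figures 1 and 2 and proved in their Sections 3–7. I know of no other proof of the whole theorem. Neumann, Pauly, Pradic and Valenti independently proved three of its characterizations of computable second countability equivalent, by a short cycle [NPPV, Proposition 4].

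Section 3 below condenses the positive arguments of these two papers, and extends that cycle to all five characterizations. The new arguments are the separations:

| Separation | In [BR] | Here |
|---|---|---|
| Notions of base | Infinite spaces built from the halting set | Two-point spaces |
| C.e. open sets generate, but no numbered semi-effective base exists | An effective version of a sequential non-Fréchet space, effective adherence, and a growth argument | A quantifier count |
| A numbered Nogina base exists, but no numbered Lacombe base | A basic set with a $\emptyset'$-computable name, a chain of translations, and a reduction from the halting problem | A two-case diagonalization |
| A numbered semi-effective base exists, but no numbered Nogina base | Conjectured | The same quantifier count |

We also give a Lacombe base that is not a Nogina base. The completeness of Figure 1 requires one, and I did not find one in [BR].

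The space $2_H$ of Section 4 comes from [BR, §7]. Names that may list irrelevant numbers, as in our Section 5, occur in [BR, §9]. Two-point spaces are used for other separations in [NPPV].

Beyond elementary computability theory, we use only that evaluation and currying are computable [P], and that the index set $\mathrm{Tot}$ of total computable functions is $\Pi^0_2$ but not $\Sigma^0_2$ [So].

## 2. Definitions and statement

### Spaces

A represented space is a set $X$ with a partial surjection $\rho:\subseteq\mathbb N^{\mathbb N}\to X$. It carries the final topology, and its subsets carry the restricted representation. Computations act on names, and their results may depend on the name given. A number $n$ is named by the constant sequence with value $n$.

For a finite word $w$, let $[w]$ be the set of sequences extending $w$. A sequence $q$ *enumerates* the set $\{n:n+1\in\operatorname{range}q\}$, so $0$ is a pause symbol. Sets of words are enumerated via a fixed coding.

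A name of an open set $U\in\mathcal O(X)$ is an enumeration of a set $T$ of words such that
$$\rho^{-1}(U)=\operatorname{dom}\rho\cap\bigcup_{w\in T}[w].$$
This is equivalent to the Sierpiński representation: list the finite inputs on which the membership test accepts. Computable points of $\mathcal O(X)$ are called *c.e. open*.

For $I\subseteq\mathbb N$, the definition amounts to the following:

> A name of $s\in\mathcal O(I)$ is an enumeration of any $s'\subseteq\mathbb N$ with $s'\cap I=s$.

The space $\mathcal V(X)$ consists of the closed sets $A\subseteq X$, each named by $\{U:U\cap A\ne\emptyset\}\in\mathcal O(\mathcal O(X))$.

The space $X$ is $\mathrm{CT}_0$, or computably admissible, if $x$ can be computed from $\mathcal N_x=\{U:x\in U\}\in\mathcal O(\mathcal O(X))$. A *computable embedding* is a computable injection whose partial inverse is computable.

### Families

A *family* is a set $\mathfrak B$ of open subsets of $X$ with a representation $\beta$. Put
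$$b(x)=\{B\in\mathfrak B:x\in B\}.$$
The family is *uniformly open* if "$x\in B$" is semidecidable. Equivalently, $b:X\to\mathcal O(\mathfrak B)$ is well defined and computable.

Let $\mathfrak B^\cap$ be the family of finite intersections, named by tuples of names. It is uniformly open exactly when $\mathfrak B$ is. We let the empty tuple name $X$. All proofs remain valid if tuples must be nonempty and subbases must cover $X$.

The notions compared in [BR] are these.

- **Base:** $\mathfrak B$ is a base of the topology.
- **Semi** (semi-effective base): $\mathfrak B$ is a uniformly open base.
- **Nog** (Nogina base): Semi holds, and from $x$ and $U\ni x$ one can compute some $B\in\mathfrak B$ with $x\in B\subseteq U$.
- **Lac** (Lacombe base): Semi holds, and from a name $u$ of $U$ one can compute some $A_u\in\mathcal V(\mathfrak B)$ with union $U$.
- **Rep** (representation subbase): $\mathfrak B$ is a subbase, and $b:X\to\mathcal O(\mathfrak B)$ is a computable embedding.
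- **Enum** (enumeration subbase): there is a transitive semidecidable relation $\prec$ on $\operatorname{dom}\beta$, with $p\prec q\Rightarrow\beta(p)\subseteq\beta(q)$, whose *formal names* form a representation equivalent to $\rho$. Here $\langle p_0,p_1,\dots\rangle$ is a formal name of $x$ if $x\in\beta(p_i)$ for all $i$, and whenever $x\in\beta(q)$, some $p_i\prec q$.

The family has *computable local overt choice* if, from $A\in\mathcal V(\mathfrak B)$ and $W\in\mathcal O(\mathfrak B)$ that meet, one can compute an element of $A\cap W$.

A *numbered* family is a sequence $(B_n)_{n\in\mathbb N}$, with $n$ naming $B_n$. For such a family, $b(x)$ is computably the same object as
$$e(x)=\{n:x\in B_n\}\in\mathcal O(\mathbb N).$$
A subscript $\omega$, as in $\mathrm{Nog}_\omega$, means that $X$ has a numbered family with the given property. We need three more properties of $X$.

- **Gen:** the c.e. open sets generate the topology.
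- **Emb:** $X$ computably embeds into $\mathcal O(\mathbb N)$.
- **Open:** $\rho$ is equivalent to a computably open representation $\delta$, meaning that $w\mapsto\delta([w])\in\mathcal O(X)$ is well defined and computable.

### Theorem

**(1)** *For families,*
$$\mathrm{Enum}\Rightarrow\mathrm{Nog}\Rightarrow\mathrm{Semi}\Rightarrow\mathrm{Base},$$
$$\mathrm{Lac}+\mathrm{CT}_0\Rightarrow\mathrm{Lac}\Rightarrow\mathrm{Semi},\qquad \mathrm{Lac}+\mathrm{CT}_0\Rightarrow\mathrm{Rep}\Rightarrow\mathrm{Semi}.$$
*The arrows leaving* Enum *and* Rep *pass from $\mathfrak B$ to $\mathfrak B^\cap$. Apart from composites, no other implication holds between these seven properties, even allowing $\mathfrak B^\cap$ in the conclusion. With computable local overt choice,* Lac *implies* Nog.

**(2)** *For spaces, the five properties*
$$\mathrm{Emb},\qquad \mathrm{Open}+\mathrm{CT}_0,\qquad \mathrm{Lac}_\omega+\mathrm{CT}_0,\qquad \mathrm{Rep}_\omega,\qquad \mathrm{Enum}_\omega$$
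*are equivalent, and*
$$\mathrm{Emb}\Rightarrow\mathrm{Lac}_\omega\Rightarrow\mathrm{Nog}_\omega\Rightarrow\mathrm{Semi}_\omega\Rightarrow\mathrm{Gen}\Rightarrow\mathrm{Base}_\omega .$$
*No arrow of this chain reverses. The last four do not reverse even for $\mathrm{CT}_0$ spaces.*

This is Theorem A of [BR] together with their conjecture $\mathrm{Semi}_\omega\not\Rightarrow\mathrm{Nog}_\omega$.

## 3. The implications

We start with a standard fact from Schröder's theory [Sch], with the proof given in [BR2].

**Lemma 1.** *If there is a computable embedding $f:X\to\mathcal O(Y)$, then $X$ is $\mathrm{CT}_0$.*

*Proof.* The open set $U_y=\{x:y\in f(x)\}$ is computable from $y$, and $y\in f(x)$ iff $U_y\in\mathcal N_x$. So from $\mathcal N_x$ we compute $f(x)$, and then $x$. ∎

### Families

Only three implications are not immediate from the definitions. Two follow from this equivalence, valid for a Lacombe base and any name $u$ of $U$:
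$$x\in U\iff A_u\cap b(x)\neq\emptyset. \tag{$*$}$$

**Lac + CT₀ ⇒ Rep.** By $(*)$, from $b(x)$ we compute $\mathcal N_x$, and hence $x$.

**Lac + local overt choice ⇒ Nog.** Choose $B\in A_u\cap b(x)$.

**Enum ⇒ Nog.** Use formal names for points. If $\langle p_0,p_1,\dots\rangle$ names $x$, then $x\in\beta(q)$ iff some $p_i\prec q$. So the family is uniformly open.

Given also $U\ni x$, wait until the name of $U$ lists a prefix of the name of $x$. This prefix depends only on some $p_0,\dots,p_k$. Output $B=\beta(p_0)\cap\dots\cap\beta(p_k)$. If $y\in B$, then $p_0,\dots,p_k$ followed by a formal name of $y$ is a formal name of $y$ with the same prefix. Hence $x\in B\subseteq U$.

### Spaces

Call a uniformly open sequence $(B_n)$ a *listing base* if from $U$ one can enumerate a set $J$ with $U=\bigcup_{n\in J}B_n$. These are the effective bases of [NPPV].

A listing base satisfies Nog: search for $n\in J$ with $x\in B_n$. It also satisfies Lac. Indeed, let $A$ be the closure of $\{B_n:n\in J\}$ in $\mathfrak B$. An open set $W$ meets $A$ iff $B_n\in W$ for some $n\in J$. This is semidecidable, and taking $W=b(x)$ shows that $\bigcup A=U$.

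**Emb ⇒ Open + CT₀.** Regard $X$ as a subspace of $\mathcal O(\mathbb N)$, named by enumerations. The image of $[w]$ consists of those $x\in X$ that contain every number listed by $w$. This condition is semidecidable. Lemma 1 gives $\mathrm{CT}_0$.

**Open + CT₀ ⇒ Lac$_\omega$ + CT₀.** Use $\delta$ as the representation. If a name of $U$ enumerates $T$, then $U=\bigcup_{w\in T}\delta([w])$. So the sets $\delta([w])$ form a listing base.

**Lac$_\omega$ + CT₀ ⇒ Rep$_\omega$.** This was proved for all families.

**Rep$_\omega$ ⇒ Enum$_\omega$.** Put $B'_0=X$ and $B'_{n+1}=B_n$, and let $\prec$ be equality of indices. The formal names of $x$ for $(B'_n)$ are exactly the enumerations of $e(x)$ that contain a pause.

**Enum$_\omega$ ⇒ Emb.** The family is uniformly open, so $e$ is computable. Conversely, $e(x)$ is nonempty, so from it we can compute a sequence with range $e(x)$. This sequence contains all entries of a formal name of $x$, and is therefore itself a formal name of $x$.

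This closes the cycle.

**Lac$_\omega$ ⇒ Nog$_\omega$.** Let $Y=e(X)\subseteq\mathcal O(\mathbb N)$. By $(*)$, "$x\in U$" is semidecidable from $U$ and $e(x)$. So $U=e^{-1}(e(U))$, and $e(U)\in\mathcal O(Y)$ is computable from $U$. By the first two steps of the cycle, $Y$ has a listing base. Its preimage under $e$ is then a listing base of $X$.

The implications $\mathrm{Nog}_\omega\Rightarrow\mathrm{Semi}_\omega\Rightarrow\mathrm{Gen}$ are immediate. Finally, $\mathrm{Gen}\Rightarrow\mathrm{Base}_\omega$ because there are only countably many c.e. open sets.

## 4. Separating the notions of base

Throughout this section the underlying set is $X=\{0,1\}$ and the family is $\{\{0\},\{1\}\}$. Only the names vary.

For nonempty $D\subseteq\mathbb N^{\mathbb N}$, let $2_D$ be the space in which $i$ has the names $i^\frown d$ with $d\in D$. Let $\mathfrak B_D$ be the family in which $\{i\}$ has these same names. Write $2$ for the usual discrete two-point space.

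Let $H$ be the set of noncomputable sequences. Fix $p\in H$ and put $P=\{p\}$.

**Lemma 2.**

(a) *For each $i\in\{0,1\}$, "$i\in W$" is semidecidable from $W\in\mathcal O(2_H)$.*

(b) *Neither $\mathfrak B_P$ nor $\mathfrak B_P^\cap$ is a Lacombe base, for any representation of $X$.*

*Proof.* (a) Since $H$ is dense, $i\in W$ iff the name of $W$ lists the empty word or a word beginning with $i$.

(b) Let $\mathfrak B$ be either family, and suppose that $u\mapsto A_u$ witnesses Lac. For a word $w$, put $W_w=\mathfrak B\setminus\{X\}$ if $w$ is a prefix of $p$, and $W_w=\emptyset$ otherwise. The only possible name of $X$ in $\mathfrak B$ is the empty tuple, and every other name displays $p$. So $w\mapsto W_w\in\mathcal O(\mathfrak B)$ is computable. Moreover,
$$w\text{ is a prefix of }p\iff A_u\text{ meets }W_w\text{ for some name }u\text{ of an open set}.$$
For the forward direction, let $u$ name $\{0\}$.

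Every finite sequence extends to a name of an open set: list the empty word next. So the right-hand side holds iff the test "$A_u$ meets $W_w$" accepts on some finite sequence supplied in place of $u$. This is semidecidable in $w$. Hence $p$ is computable, a contradiction. ∎

Let $\chi$ be a noncomputable binary sequence. In the table, each failure holds for both $\mathfrak B$ and $\mathfrak B^\cap$.

| Row | Space | Family | Holds | Fails |
|---|---|---|---|---|
| 1 | $2$ | $\mathfrak B_H$ | Lac + CT₀, Rep | Nog, Enum |
| 2 | $2_H$ | $B_n=\{n\bmod 2\}$ | Lac, Nog | CT₀, Rep, Enum |
| 3 | $2_P$ | $\mathfrak B_P$ | Enum, Nog | Lac, Rep |
| 4 | $x$ named by $b(x)\in\mathcal O(\mathfrak B_P)$ | $\mathfrak B_P$ | Rep | Lac |
| 5 | $2$ | $B_n=\{\chi(n)\}$ | Base | uniform openness |

*Properties that hold.* In rows 1–3, reading the leading digits decides "$x\in B$".

In rows 1 and 2, assign to $U$ the closed set $\{\{i\}:i\in U\}$. It meets $W$ iff, for some $i\in\{0,1\}$, both $i\in U$ and $\{i\}\in W$. One of these tests is evaluation at a computable name, and the other is Lemma 2(a). This proves Lac. The space $2$ is $\mathrm{CT}_0$, so row 1 also has Rep.

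In rows 2 and 3, the map $x\mapsto\{x\}$ is computable, which gives Nog. In row 3, let $\prec$ be equality. Then the only formal name of $i$ is $\langle i^\frown p,i^\frown p,\dots\rangle$, which gives Enum.

In row 4 the singletons are open, since membership in them is semidecidable with oracle $p$. So Rep holds by construction. In row 5 both singletons occur, so Base holds.

*Properties that fail.*

1. Nog, applied to the computable input $(0,\{0\})$, would produce a computable name of $\{0\}$ in $\mathfrak B_H$ or $\mathfrak B_H^\cap$. There is none. Hence Enum fails too.
2. By Lemma 2(a), $\mathcal N_0$ is computable, but $0$ has no computable name. So $\mathrm{CT}_0$ fails. Then Rep fails by Lemma 1. Enum fails by the cycle, since both families are numbered.
3. Lac fails by Lemma 2(b). Rep fails because $b(0)$ is computable, by reading leading digits, while $0$ is not.
4. Lac fails by Lemma 2(b).
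5. Semideciding "$i\in B_n$" would compute $\chi$.

These rows exclude every implication not asserted in part (1):

| Premise | Lac + CT₀ | Lac | Rep | Enum | Nog | Semi | Base |
|---|---|---|---|---|---|---|---|
| Rows used | 1 | 1, 2 | 1, 4 | 3 | 2, 3 | 1, 3 | 5 |

This proves part (1). Row 2 also shows that $\mathrm{Lac}_\omega\not\Rightarrow\mathrm{Emb}$.

## 5. Separating the notions of second countability

Four separations remain. Every space used here is a subspace of some $\mathcal O(Y)$, and so is $\mathrm{CT}_0$ by Lemma 1.

### 5.1. Base$_\omega$ does not imply Gen

Regard $P=\{p\}$ as a subspace of $\mathbb N^{\mathbb N}$, and let $X=\mathcal O(P)=\{\emptyset,P\}$. The set $\{P\}$ is open, since membership in it is semidecidable with oracle $p$. It is not c.e. open, since testing the points $P\cap[w]$ would enumerate the prefixes of $p$. In a finite space the c.e. open sets already form a topology, so Gen fails.

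### 5.2. Gen does not imply Semi$_\omega$, and Semi$_\omega$ does not imply Nog$_\omega$

**Proposition 3.** *For every $I\subseteq\mathbb N$, the space $X=\mathcal O(I)$ satisfies* Gen. *Moreover:*

(a) *$X$ satisfies $\mathrm{Semi}_\omega$ iff $I$ is $\Sigma^0_2$.*

(b) *If $X$ satisfies $\mathrm{Nog}_\omega$, then $I$ is a difference of two c.e. sets.*

*Proof.* For $i\in I$, the set $U_i=\{s:i\in s\}$ is c.e. open. These sets form a subbase. Indeed, if $s\in U$ with $U$ open, then a name of $U$ lists a prefix of an enumeration of $s$. This prefix lists a finite set $F\subseteq s$, and it extends to a name of any point containing $F$. So $s\in\bigcap_{i\in F}U_i\subseteq U$. This proves Gen.

Suppose that $I$ is $\Sigma^0_2$, say $I=\{i:\exists k\ (i,k)\notin V\}$ with $V$ c.e. Put
$$B_{i,k}=\begin{cases}X&\text{if }(i,k)\in V,\\ U_i&\text{otherwise.}\end{cases}$$
To semidecide "$s\in B_{i,k}$", wait until $(i,k)$ enters $V$ or the name of $s$ lists $i$. This test is correct because $i\in I$ whenever $(i,k)\notin V$. Every $U_i$ with $i\in I$ occurs among the $B_{i,k}$, so their finite intersections witness $\mathrm{Semi}_\omega$.

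Conversely, let $(B_n)$ be any numbered semi-effective base. The points $s_i=\{i\}\cap I$ form a computable sequence, since an enumeration of $\{i\}$ names $s_i$. Hence the relation
$$Q(i,n)\ :\Longleftrightarrow\ s_i\in B_n\ \text{ and }\ \emptyset\notin B_n$$
is a difference of two c.e. relations.

- If $i\notin I$, then $s_i=\emptyset$, so $Q(i,n)$ fails for every $n$.
- If $i\in I$, then $Q(i,n)$ holds whenever $s_i\in B_n\subseteq U_i$, and such an $n$ exists.

Thus $I=\{i:\exists n\ Q(i,n)\}$ is $\Sigma^0_2$. This proves (a).

If $(B_n)$ is a Nogina base, the quantifier can be removed. Run the Nogina algorithm on a standard enumeration of $\{i\}$ and a standard enumeration of all words that list $i$. Let $g(i)$ be the first number it outputs, if there is one. Then $g$ is partial computable. For $i\in I$ the two inputs name $s_i$ and $U_i$, so $g(i)$ is defined and $Q(i,g(i))$ holds. Therefore
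$$I=\{i\in\operatorname{dom}g:Q(i,g(i))\},$$
which is a difference of two c.e. sets. ∎

Since $\mathrm{Tot}$ is not $\Sigma^0_2$, the space $\mathcal O(\mathrm{Tot})$ satisfies Gen but not $\mathrm{Semi}_\omega$.

The set $\mathbb N\setminus\mathrm{Tot}$ is $\Sigma^0_2$. It is not a difference of c.e. sets, because such differences have $\Sigma^0_2$ complements. So $\mathcal O(\mathbb N\setminus\mathrm{Tot})$ satisfies $\mathrm{Semi}_\omega$ but not $\mathrm{Nog}_\omega$. This proves the conjecture of [BR].

### 5.3. Nog$_\omega$ does not imply Lac$_\omega$

We choose a set $I\subseteq\mathbb N$ containing all even numbers, and a subspace $X=\{x_i:i\in\mathbb N\}$ of $\mathcal O(I)$ with
$$\{2i\}\subseteq x_i\subseteq\{2i,2i+1\}.$$
Whatever the choices, a name of $x_i$ lists exactly one even number, namely $2i$. So $i$ is computable from $x_i$, and the singletons $\{x_i\}$ form a numbered Nogina base.

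List all pairs $(\Phi_i,\Psi_i)$ of partial computable maps on $\mathbb N^{\mathbb N}$. We use $x_i$ to prevent the $i$-th pair from realizing an embedding into $\mathcal O(\mathbb N)$ and its inverse. Fix enumerations $a_i$ of $\{2i\}$ and $a_i'$ of $\{2i,2i+1\}$.

*Case 1: $\Phi_i(a_i)$ and $\Phi_i(a'_i)$ are not both defined, or they enumerate different sets.* Leave $2i+1$ out of $I$, and put $x_i=\{2i\}$. Both $a_i$ and $a'_i$ name $x_i$. So $\Phi_i$ realizes no function $X\to\mathcal O(\mathbb N)$.

*Case 2: they enumerate the same set.* Put $2i+1$ into $I$, and set
$$x_i=\begin{cases}\{2i\}&\text{if }\Psi_i(\Phi_i(a_i))\text{ is defined and lists }2i+1,\\ \{2i,2i+1\}&\text{otherwise.}\end{cases}$$
Suppose that $\Phi_i$ realizes a function $f$. One of $a_i,a_i'$ names $x_i$, so $\Phi_i(a_i)$ names $f(x_i)$. But $\Psi_i(\Phi_i(a_i))$ is either undefined or wrong about $2i+1$, so it does not name $x_i$. Thus $\Psi_i$ does not realize an inverse of $f$.

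The choices for different $i$ are independent, so Emb fails. Since $X$ is $\mathrm{CT}_0$, the cycle of Section 3 shows that $\mathrm{Lac}_\omega$ fails too. This completes the proof of the theorem. ∎
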